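\documentclass[a4paper,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\vth}{\vec{\vartheta}}
\newcommand{\val}{\vec{\alpha}}
\newcommand{\vph}{\vec{\varphi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Testable Likelihoods of Optimal Pointwise Accuracy\\ for Beyond-the-Standard Model Fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A BSM model typically probes a low-energy likelihood on a set of measure zero, where average
measures of accuracy give no guarantee. We construct likelihood functions from $N$ posterior
samples whose error is bounded at all points at once, for any number $D$ of Wilson coefficients
and any number of modes and nuisance parameters. They generate new samples and admit a $\chi^2$
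test statistic that orders points by their likelihood. Their error decreases as $N^{-1/2}$ up to
logarithms, and we prove that its worst-case order, including the logarithms, cannot be improved.
Discarding the sampled nuisance parameters, as is current practice, increases the optimal squared
error by a factor of order $(\sqrt{\ln N}\,\ln\ln N)^D$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Flavour-changing decays place some of the tightest constraints on physics beyond the Standard
Model (BSM). These constraints are usually expressed as a posterior density for the Wilson
coefficients of one sector of the Weak Effective Theory (WET). Obtaining it is expensive because
of the hadronic nuisance parameters: the analysis of $b\to u\ell\bar\nu$ decays in
Ref.~\cite{Leljak} needs fifty of them to constrain five coefficients. One would like to run such
an analysis once and reuse its samples in every later BSM fit.

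Beck, Reboud and van Dyk~\cite{Beck} proposed to train a normalising flow on these samples. The
flow supplies a likelihood, a generator of new samples, and a $\chi^2$ test statistic. Their
numerical study succeeded in two dimensions but not in five. Araz \emph{et al.}~\cite{Araz} have
since obtained a five-dimensional flow whose test statistic passes a Kolmogorov--Smirnov test, and
flows have been fitted to much larger likelihoods~\cite{Reyes,ElBaz}.\footnote{%
Other strategies do not start from existing samples. Reference~\cite{Smolkovic} builds a
differentiable global likelihood directly from the observables. Reference~\cite{Papaspiliopoulos}
samples anew on a grid of parameter values and proves that the resulting marginal likelihood
converges uniformly.}
Three questions remain:
\begin{itemize}
  \item whether the likelihood can be guaranteed to be accurate at the points that a BSM model
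        reaches, which may lie in a tail or between two modes;
  \item whether the $p$ value assigned to such a point reflects its likelihood;
  \item how much accuracy $N$ samples permit at all.
\end{itemize}

The statistics literature answers parts of these questions. Conformal
calibration~\cite{Lei,Dheur,English} guarantees the probability content of an acceptance region,
but not the value of the likelihood. Transport-based density estimators have known rates in
integrated distances, with exponents that deteriorate with the dimension at fixed
smoothness~\cite{Wang}. Nearly parametric rates are known for the absolute error in estimating
analytic densities~\cite{Golubev}; for Gaussian mixtures, the optimal integrated squared error is
$(\ln N)^{D/2}/N$~\cite{Kim,KimG}. A fit, however, needs a small \emph{relative} error, and hence
bounds that shrink with the local density. Reference~\cite{Patschkowski} gives such bounds for
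densities of finite smoothness, at the slower rates of that setting.

Here, we answer all three questions using one property of low-energy analyses: at fixed nuisance
parameters, the $\chi^2$ function is analytic in the Wilson coefficients. From the same input as in
Refs.~\cite{Beck,Araz}, we construct an explicit likelihood that needs no training. We bound its
error at all points simultaneously, and we prove a matching lower bound for every method. We then
solve the same problem when the nuisance columns of the samples are kept. There, the classical
estimator of Gelfand and Smith~\cite{Gelfand} turns out to be optimal, and its worst-case error is
of smaller order than that of any method that discards these columns. To our knowledge, the first
construction, its optimal rate, and the exact gap between the two settings are new. All our
results are analytic; we report no numerical study.

\section{Preliminaries}
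\label{sec:prelim}

\subsection{Notation and objective}

We rescale the Wilson coefficients $\vth$ so that their prior range is $T=[-1,1]^D$. The nuisance
parameters $\nu$ take values in an arbitrary measurable space and have the marginal posterior
$\mu$. The true posterior of the Wilson coefficients is
\begin{equation}
  \label{eq:mixture}
  P^*(\vth)=\int p(\vth\,|\,\nu)\,d\mu(\nu)\,,\qquad
  p(\vth\,|\,\nu)=\frac{e^{-V(\vth,\nu)}}{Z(\nu)}\,,\qquad
  \min_{\vth\in T}V(\vth,\nu)=0\,.
\end{equation}
For a flat prior on $T$, the function $2V$ is the usual $\Delta\chi^2$ at fixed $\nu$. We write
$\vartheta_j=\cos\alpha_j$ with $\alpha_j\in[0,\pi]$, and we also regard functions on $T$ as even
periodic functions of $\val\in\mathbb{R}^D$.

Fix $0<\rho\le1$. A posterior belongs to the class $\mathcal{P}(A)$ if, for every $\nu$, the
function $V$ extends holomorphically in $\val$ with
\begin{equation}
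  \label{eq:class}
  |V|\le A\qquad\text{for }\ |\operatorname{Im}\alpha_j|\le\rho\,,\quad j=1,\dots,D\,.
\end{equation}
Nothing is assumed about $\mu$ or about the number and shape of the modes. The class covers
Gaussian measurements of polynomial observables (see Sec.~\ref{sec:physics}). It also covers ratios
of such observables and Poisson counts, provided that the denominators and expected counts stay
away from zero. Roughly, $A^{-1/2}$ is the finest resolution of the data at fixed $\nu$.

We are given $N$ independent posterior samples $(\vth_i,\nu_i)$ and distinguish two inputs:
\begin{itemize}
  \item the \emph{marginal} input M consists of the $\vth_i$ alone, as in Refs.~\cite{Beck,Araz};
  \item the \emph{joint} input J consists of the pairs $(\vth_i,\nu_i)$ and the function $V$.
\end{itemize}
Our objective is a model $\hat P\ge0$ of $P^*$, which defines the likelihood
$L(\vph)=\hat P(\vth(\vph))$ for BSM parameters $\vph$. We measure its error by
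$|\hat P^{1/2}-P^{*\,1/2}|$. If this is at most $\epsilon$ at some point, then
\begin{equation}
  \label{eq:relative}
  \big|\hat P/P^*-1\big|\le2\eta+\eta^2\,,\qquad \eta=\epsilon/\sqrt{P^*}\,,
\end{equation}
at that point. A single bound thus controls the relative error wherever $P^*\gg\epsilon^2$.

Throughout, $C$, $c$ and $N_0$ denote positive constants that depend only on $D$ and $\rho$ and may
change from line to line. We assume\footnote{%
The lower bound on $A$ can always be met by enlarging $A$. The exponent in the upper bound can be
replaced by any fixed number, at the cost of larger constants, including the one in $\Lambda$.}
\begin{equation}
  \label{eq:regime}
  N\ge N_0\,,\qquad \Lambda\equiv20D\ln N\le A\le N^2\,,
\end{equation}
and we define the frequencies
\begin{equation}
  \label{eq:scales}
  a=2\sqrt A/\rho\,,\qquad m=a\sqrt\Lambda\,,\qquad \kappa=3m\,,\qquad
  \Omega=\kappa\big(1+\arsinh\sqrt{2\Lambda}\big)\,.
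\end{equation}
They satisfy $2\le a\le m\le\kappa\le\Omega\le N^2$. For $B\ge1$ we also define
\begin{equation}
  \label{eq:lambda}
  \lambda_B(\vth)=\prod_{j=1}^D\frac{B}{\sin\alpha_j+1/B}\,,\qquad
  (B/2)^D\le\lambda_B\le B^{2D}\,,\qquad \int_T\lambda_B\,d\vth\le(\pi B)^D\,.
\end{equation}
This function is of order $B^D$ away from the boundary of $T$.

\subsection{The test statistic of a normalising flow}
\label{sec:flow}

A normalising flow is a diffeomorphism $f$ of $\mathbb{R}^D$ that maps the modelled density to a
standard normal one. The $p$ value of Ref.~\cite{Beck} is $p_f=1-F_D(\|f\|^2)$, where $F_D$ is the
$\chi^2$ distribution function with $D$ degrees of freedom. We compare it with the
likelihood-ordered $p$ value
\begin{equation}
  \label{eq:pstar}
  p^*(\vth)=P^*\big\{\vth':P^*(\vth')\le P^*(\vth)\big\}\,,
\end{equation}
whose acceptance regions are the usual highest-density regions~\cite{Hyndman}. We use the same
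symbol for a density and its measure, and we set $P^*=0$ outside $T$. As in Ref.~\cite{Beck}, all
$p$ values refer to draws of $\vth$ from the posterior.

Although $p_f$ is uniformly distributed for a perfect flow, it has two defects that no amount of
training removes. They are simple consequences of the known non-uniqueness~\cite{Hyvarinen} and
topological constraints~\cite{Cornish,Salmona} of such maps.

\paragraph{The density does not determine the statistic}
Let $D\ge2$, and choose any $\vth_0$ and any $\vec\beta\ne f(\vth_0)$. Applying the normal
distribution function to each coordinate maps the base density to the uniform density on the open
unit cube. Enclose the images of $f(\vth_0)$ and $\vec\beta$ in a thin ellipsoid inside the cube,
centred on their midpoint. In suitable affine coordinates, the ellipsoid is the unit ball and the
two points are $\pm r\vec e_1$ with $r<1$. Rotate each concentric sphere in the
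$(\vec e_1,\vec e_2)$ plane, by an angle that changes smoothly from $\pi$ at radii up to $r$ to
zero near radius one. This preserves volume and exchanges the two points.

The result is a flow with exactly the same modelled density that sends $\vth_0$ to $\vec\beta$. It
differs from $f$ only on a set of arbitrarily small probability. The Standard Model point can
therefore be given any $p$ value in $(0,1]$, with an arbitrarily small chance of changing the
outcome of a validation on $N$ samples.

\paragraph{The statistic cannot follow the likelihood}
Suppose that two points have $p^*\ge p_1$, and that every path between them contains a point with
$p^*\le p_0<p_1$. Let $e_f=\sup|p_f-p^*|$. The set $\{p_f\ge p_1-e_f\}$ contains both points, and it
is path connected because its image under $f$ is convex. It therefore contains a point with
$p_f\le p_0+e_f$, which gives
\begin{equation}
  \label{eq:nogo}
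  \sup|p_f-p^*|\ge(p_1-p_0)/2\qquad\text{for every flow } f\,.
\end{equation}
For two equally high global modes separated by a deep valley, the right-hand side is close to
$1/2$.

\subsection{Properties that survive marginalisation}

\begin{lemma}
\label{lem}
Every posterior in $\mathcal{P}(A)$ has the following properties.
\begin{enumerate}
  \item[(a)] $p(\vth\,|\,\nu)\le C\lambda_a(\vth)$ and
        $|\nabla_\alpha\,p(\vth\,|\,\nu)|\le Ca^{2D+1}$.
  \item[(b)] $P^*(\vth')\le\big(P^*(\vth)+1/N\big)\exp\big(m\sum_j|\alpha_j-\alpha_j'|\big)$ for all
        $\vth,\vth'\in T$.
  \item[(c)] There is a polynomial $Q$, of degree at most $2m$ in each $\vartheta_j$, with
        $\sup_T|P^*-Q|\le CN^{-14D}$.
\end{enumerate}
\end{lemma}

\paragraph{Proof of (a)}
By Cauchy's estimate, the second derivative of $V$ along any real unit vector in $\val$ space is at
most $2A/\rho^2=a^2/2$ in modulus. Since $V\ge0$ at the point $\val-2\nabla_\alpha V/a^2$, Taylor's
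theorem gives
\begin{equation}
  \label{eq:grad}
  |\nabla_\alpha V|\le a\sqrt V\,.
\end{equation}
It also gives $V(\val+\vec s)+V(\val-\vec s)\le2V(\val)+a^2|\vec s|^2/2$. Write $Z(\nu)$ as an
integral over a full period centred on $\val$, and bound the arithmetic mean of the integrand at
$\pm\vec s$ from below by the geometric mean. With
$\sin(\alpha+s)\sin(\alpha-s)=\sin^2\alpha-\sin^2s$, we find
\begin{equation}
  Z(\nu)\ge2^{-D}e^{-V(\val)}\prod_j\int_{-1/a}^{1/a}e^{-a^2s^2/4}\,
  \big|\sin^2\alpha_j-\sin^2s\big|^{1/2}\,ds\,.
\end{equation}
The square root is at least $|\sin\alpha_j-|\sin s||$. This is at least $(\sin\alpha_j+1/a)/8$ for
$|s|\le1/(6a)$ if $\sin\alpha_j\ge1/(3a)$, and for $2/(3a)\le s\le1/a$ otherwise. Hence
$Z\ge c\,e^{-V}/\lambda_a$, which is the first claim. At a minimum of $V$ it gives
$1/Z\le Ca^{2D}$. The second claim then follows from Eq.~\eqref{eq:grad} and $\sqrt Ve^{-V}\le1$.

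\paragraph{Proof of (b)}
By Eq.~\eqref{eq:grad}, the function $\min(V,\Lambda)$ is Lipschitz in $\val$ with constant $m$.
Therefore
\begin{equation}
  e^{-V(\val')}\le e^{-\min(V(\val'),\Lambda)}
  \le\big(e^{-V(\val)}+e^{-\Lambda}\big)\,e^{m|\val-\val'|}\,.
\end{equation}
Divide by $Z(\nu)$, use $Ca^{2D}e^{-\Lambda}\le1/N$, and integrate over $\nu$.

\paragraph{Proof of (c)}
Let $y=\sqrt\Lambda/a\le\rho/2$. The Taylor coefficients of $V$ in one angle around a real point are
real, and the one of order $k$ is at most $A/\rho^k$ in modulus. The odd orders drop out of the
real part, so that
\begin{equation}
  \operatorname{Re}V(\val\pm iy\vec e_j)\ge V(\val)-A\sum_{k\ge1}(y/\rho)^{2k}\ge-\Lambda/3\,.
\end{equation}
The holomorphic function $P^*$ thus obeys $|P^*(\val\pm iy\vec e_j)|\le Ca^{2D}e^{\Lambda/3}$. A
shift of one contour bounds its Fourier coefficient of index $\vec n$ by
$Ca^{2D}e^{\Lambda/3-yr}$, where $r=\max_j|n_j|$. Let $Q$ be the Fourier series restricted to
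$r\le2m$. It is even in each angle and hence a polynomial in $\vth$. For $r>2m$ we have
$yr>2\Lambda$, and so
\begin{equation}
  \sup_T|P^*-Q|\le Ca^{2D}e^{-\Lambda}\sum_{r\ge1}r^{D-1}e^{-yr/3}
  \le Ca^{3D}e^{-\Lambda}\le CN^{-14D}\,.\qquad\square
\end{equation}

\section{A likelihood of optimal accuracy}
\label{sec:main}

We assign to the two inputs the frequencies
\begin{equation}
  \label{eq:B}
  B_{\rm M}=\Omega\asymp\sqrt{A\ln N}\,\ln\ln N\,,\qquad B_{\rm J}=a\asymp\sqrt A\,,
\end{equation}
where $\asymp$ denotes equality up to constant factors. Our main result reads as follows.

\begin{theorem}
\label{thm}
Assume Eq.~\eqref{eq:regime}, let $N^{-2}\le\delta\le1/8$, and let $X$ be either {\rm M} or {\rm J}.
\begin{enumerate}
  \item[(i)] For every posterior in $\mathcal{P}(A)$ and every $\vth\in T$, the model $\hat P_X$ of
  Eq.~\eqref{eq:PM} or Eq.~\eqref{eq:PJ} satisfies
  \begin{equation}
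    \label{eq:upper}
    \Big|\sqrt{\hat P_X(\vth)}-\sqrt{P^*(\vth)}\Big|^2\le\epsilon(\vth)^2
    \equiv C\,\lambda_{B_X}(\vth)\,\frac{\ln(1/\delta)}{N}
  \end{equation}
  with probability at least $1-\delta$. For $\delta=N^{-2}$, the bound holds with this probability
  at all points of $T$ simultaneously.
  \item[(ii)] For every method that produces a model $\hat P\ge0$ from the input $X$, there is a
  posterior in $\mathcal{P}(A)$, with $V$ quadratic in $\vth$, for which
  \begin{equation}
    \label{eq:lower}
    \Big|\sqrt{\hat P(\vec0)}-\sqrt{P^*(\vec0)}\Big|^2\ge
    c\,\lambda_{B_X}(\vec0)\,\frac{\ln(1/\delta)}{N}
  \end{equation}
  with probability greater than $\delta$.
\end{enumerate}
\end{theorem}

Part (ii) with input M applies to every flow architecture, every training procedure, and every
Gaussian mixture fitted to the $\vth_i$. We prove part (i) in Secs.~\ref{sec:M} and~\ref{sec:J} and
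part (ii) in Sec.~\ref{sec:lower}. The consequences for BSM fits follow in Sec.~\ref{sec:use}.

\subsection{Construction from the marginal samples}
\label{sec:M}

We use a filtered Chebyshev series, in the spirit of flat-top~\cite{Politis} and localised
polynomial~\cite{Petrushev} kernels. The filter must meet two demands. It must equal one up to
frequencies of order $m$, so that the bias is negligible. Its kernel must also decay fast enough to
offset the exponential growth in Lemma~\ref{lem}(b), so that samples in a mode add little noise in
a neighbouring valley. A filter with doubly exponential edges meets both demands at the price of a
factor $\ln\ln N$ in bandwidth.

\paragraph{Definition of the model}
Let $\xi$ be a standard normal variable and $S=\kappa\arsinh\xi$. With the trapezoid
$h_{\rm tr}(u)=\min\{1,\max\{0,2-|u|\}\}$, we define the even function
\begin{equation}
  h(\omega)=\E\big[h_{\rm tr}\big((\omega-S)/\Omega\big)\big]\,.
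\end{equation}
Put $h_n=1$ for $n\le\kappa$ and $h_n=h(n)$ otherwise. For $x=\cos\alpha$ and $x'=\cos\alpha'$, let
\begin{equation}
  \label{eq:kernel}
  k(x,x')=\frac2\pi\sum_{1\le n\le3\Omega}h_n\,\frac{\sin n\alpha}{\sin\alpha}\,\sin n\alpha'\,,
  \qquad K(\vth,\vth')=\prod_{j=1}^Dk(\vartheta_j,\vartheta'_j)\,.
\end{equation}
Our model is
\begin{equation}
  \label{eq:PM}
  \hat P_{\rm M}=\max\{\tilde P,0\}\,,\qquad \tilde P(\vth)=\frac1N\sum_{i=1}^NK(\vth,\vth_i)\,.
\end{equation}
Since $\sin n\alpha/\sin\alpha$ is the Chebyshev polynomial $U_{n-1}(x)$, the function $\tilde P$ is
a polynomial. It is stored as at most $(3\Omega)^D$ coefficients, each of which is a sample
average.

\paragraph{Localisation of the kernel}
Let $k_0$ be the sum in Eq.~\eqref{eq:kernel} taken over all $n\ge1$, with $h(n)$ in place of
$h_n$. Let $K_0$ be the corresponding product. For $n\le\kappa$, the choice of $\Omega$ gives
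$1-h(n)\le\Pr(|\xi|>\sqrt{2\Lambda})\le e^{-\Lambda}$. For $n>3\Omega$ we have
$h(n)\le\Pr(S\ge n-2\Omega)$. By the Cauchy--Schwarz inequality,
\begin{equation}
  \sum_{n>3\Omega}n\,h(n)\le\E\big[(S+2\Omega)^2\,1_{S>\Omega}\big]
  \le9\kappa^2\,\E\big[\xi^2\,1_{\xi>\sqrt{2\Lambda}}\big]\le C\kappa^2e^{-\Lambda/2}\,.
\end{equation}
With $|U_{n-1}|\le n$, it follows that
\begin{equation}
  \label{eq:kk0}
  |k-k_0|\le C\kappa^2e^{-\Lambda/2}\le CN^{4-10D}\,.
\end{equation}

The Fourier transform of the filter is
\begin{equation}
  g(s)=\frac1{2\pi}\int h(\omega)e^{i\omega s}d\omega=\Omega\,v(\Omega s)\,\E\,e^{isS}\,,\qquad
  v(z)=\frac{\cos z-\cos2z}{\pi z^2}\,,
\end{equation}
where $|v|,|v'|\le C(1+|z|)^{-2}$. The variable $S/\kappa$ has the entire density
$(2\pi)^{-1/2}\cosh u\;e^{-\sinh^2(u)/2}$, which decays rapidly in the strip
$|\operatorname{Im}u|\le\pi/6$. Indeed, for real $u$ and $|u'|\le\pi/6$,
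\begin{equation}
  \operatorname{Re}\sinh^2(u+iu')=\tfrac12(\cosh2u\,\cos2u'-1)\ge\tfrac12\sinh^2u-\tfrac14\,.
\end{equation}
Shifting the contour to $\operatorname{Im}u=\pm\pi/6$ shows that
$|\E\,e^{isS}|\le Ce^{-\kappa|s|/2}$. The derivative in $s$ obeys the same bound with an extra
factor $\kappa\le\Omega$. Hence
\begin{equation}
  \label{eq:envelope}
  |g(s)|\le C\Omega\,w(s)\,,\qquad|g'(s)|\le C\Omega^2w(s)\,,\qquad
  w(s)=\frac{e^{-\kappa|s|/2}}{(1+\Omega|s|)^2}\,.
\end{equation}
The periodic function $G(s)=\sum_{l\in\mathbb{Z}}g(s+2\pi l)$ obeys the same bounds, with $|s|$
replaced by the distance from $s$ to $2\pi\mathbb{Z}$. Poisson summation gives
\begin{equation}
  k_0(x,x')=\frac{G(\alpha'-\alpha)-G(\alpha'+\alpha)}{\sin\alpha}\,.
\end{equation}

If $\sin\alpha\ge1/\Omega$, we bound the two terms separately. The distance from $\alpha'+\alpha$ to
$2\pi\mathbb{Z}$ is at least $|\alpha'-\alpha|$. If $\sin\alpha<1/\Omega$, the two arguments differ
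modulo $2\pi$ by at most $\pi\sin\alpha<\pi/\Omega$, and we use the mean value theorem. The envelope
$w$ changes by a bounded factor over this distance. In both cases,
\begin{equation}
  \label{eq:k0}
  |k_0(x,x')|\le C\lambda(x)\,w(\alpha'-\alpha)\,,\qquad
  \lambda(x)=\frac{\Omega}{\sin\alpha+1/\Omega}\,.
\end{equation}
With $s=\alpha'-\alpha$, $\sin\alpha'\le\sin\alpha+|s|$ and $\kappa\ge m$, we obtain
\begin{equation}
  \label{eq:k2}
  \int_{-1}^1k_0(x,x')^2\,e^{m|s|}\,dx'
  \le C\lambda(x)^2\int_{\mathbb{R}}\frac{\sin\alpha+|s|}{(1+\Omega|s|)^4}\,ds\le C\lambda(x)\,.
\end{equation}
Equations~\eqref{eq:kk0} and~\eqref{eq:k0} also imply $|K|\le C\lambda_\Omega(\vth)$ and
$|K-K_0|\le CN^{-6D}$.

\paragraph{Bias and variance}
If $q$ is a polynomial of degree at most $2m\le\kappa-1$, then $q(\cos\alpha)\sin\alpha$ is a sine
polynomial of degree at most $\kappa$. Orthogonality of the sines gives
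$\int k(x,x')q(x')\,dx'=q(x)$. The kernel $K$ therefore reproduces the polynomial $Q$ of
Lemma~\ref{lem}(c), and
\begin{equation}
  \big|\E\tilde P(\vth)-P^*(\vth)\big|\le\big(1+C\Omega^{2D}\big)\sup_T|P^*-Q|\le1/N\,.
\end{equation}
Lemma~\ref{lem}(b) and Eq.~\eqref{eq:k2}, applied to each coordinate, bound the second moment by the
\emph{local} density:
\begin{equation}
  \E\big[K(\vth,\vth_1)^2\big]\le2\int_TK_0(\vth,\vth')^2P^*(\vth')\,d\vth'+CN^{-12D}
  \le C\lambda_\Omega(\vth)\big(P^*(\vth)+1/N\big)\,.
\end{equation}
Let $\tau\ge1$ and $\zeta^2=\lambda_\Omega(\vth)\,\tau/N$. Bernstein's inequality now gives
$|\tilde P-P^*|\le C(\zeta\sqrt{P^*}+\zeta^2)$ at $\vth$, with probability at least $1-2e^{-\tau}$.
Taking the positive part of $\tilde P$ does not increase the error. For $z\ge0$ we use
$|\sqrt z-\sqrt{P^*}|\le|z-P^*|/\sqrt{P^*}$ if $P^*\ge\zeta^2$, and
$|\sqrt z-\sqrt{P^*}|\le|z-P^*|^{1/2}$ otherwise. The result is
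\begin{equation}
  \label{eq:pointM}
  \Pr\Big(\big|\hat P_{\rm M}(\vth)^{1/2}-P^*(\vth)^{1/2}\big|^2>C\lambda_\Omega(\vth)\,\tau/N\Big)
  \le2e^{-\tau}\,.
\end{equation}
The choice $\tau=\ln(2/\delta)$ yields Eq.~\eqref{eq:upper}.

\paragraph{All points at once}
Take a grid in $\val$ with spacing at most $N^{-8D}$ and at most $(4N^{8D})^D$ points. For
$\tau=C\ln N$, the error bound in Eq.~\eqref{eq:pointM} holds on the entire grid with probability at
least $1-N^{-2}$. The function $\tilde P$ is a trigonometric polynomial of degree at most $3\Omega$
in each angle, bounded by $C\Omega^{2D}$. Its gradient is therefore at most
$C\Omega^{2D+1}\le CN^{6D}$. The same bound holds for $P^*$ by Lemma~\ref{lem}(a). Between any point
and the nearest grid point, both functions change by at most $1/N$. The square roots of
$\hat P_{\rm M}$ and $P^*$ then change by at most $N^{-1/2}$, while $\lambda_\Omega\ge1$ changes by
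a bounded factor. This completes the proof of part (i) for the input M. $\square$

\subsection{Construction from the joint samples}
\label{sec:J}

With the nuisance columns at hand, we use the estimator of Ref.~\cite{Gelfand},
\begin{equation}
  \label{eq:PJ}
  \hat P_{\rm J}(\vth)=\frac1N\sum_{i=1}^Np(\vth\,|\,\nu_i)\,.
\end{equation}
It requires one $D$-dimensional integral $Z(\nu_i)$ per sample. Its terms are independent, have the
mean $P^*(\vth)$, and lie between zero and $\bar p(\vth)=\sup_\nu p(\vth\,|\,\nu)$. By the Chernoff
bound, the probability that $\hat P_{\rm J}$ deviates from $P^*$ beyond a value $z$ is at most
$\exp\{-N[z\ln(z/P^*)-z+P^*]/\bar p\}$. The square bracket is at least $(\sqrt z-\sqrt{P^*})^2$,
because $\ln(z/P^*)\ge2(1-\sqrt{P^*/z})$. Therefore
\begin{equation}
  \label{eq:pointJ}
  \Pr\Big(\big|\hat P_{\rm J}(\vth)^{1/2}-P^*(\vth)^{1/2}\big|^2>\bar p(\vth)\,\tau/N\Big)
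  \le2e^{-\tau}\,.
\end{equation}
Lemma~\ref{lem}(a) gives $\bar p\le C\lambda_a$. It also bounds the gradient of $\hat P_{\rm J}$, so
the grid argument applies unchanged. This proves part (i) for the input J. $\square$

\subsection{Optimality}
\label{sec:lower}

\paragraph{Reduction to two posteriors}
Set $\tau=\ln(1/\delta)/16$. Suppose that the laws of a single sample under two posteriors $P_\pm$
have a Hellinger affinity of at least $1-\tau/N$. The affinity is the integral of the geometric mean
of the two densities. By Le Cam's inequality~\cite{Tsybakov}, every test based on $N$ samples errs
under one of the two posteriors with probability at least
\begin{equation}
  \tfrac14(1-\tau/N)^{2N}\ge\tfrac14e^{-4\tau}=\tfrac14\delta^{1/4}>\delta\,.
\end{equation}
A model defines a test by choosing the posterior to which it is closer at the origin. It is thus
sufficient to find such a pair with
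\begin{equation}
  \label{eq:goal}
  \big|P_+(\vec0)^{1/2}-P_-(\vec0)^{1/2}\big|^2\ge c\,B_X^D\,\tau/N\,.
\end{equation}

Let $R=\sqrt{A/(4D)}\ge\sqrt{5\ln N}$ and $\vec x=R\vth$. We take $V=|\vec x-\vec\nu|^2/2$ with
$\vec\nu\in[-R,R]^D$. Equation~\eqref{eq:class} holds because $(1+\cosh1)^2/2<4$. Every mixture of
unit Gaussians in $\vec x$ with centres in this box, restricted to the box and normalised,
therefore defines a member of $\mathcal{P}(A)$. We write $\Nor$ for the one-dimensional standard
normal density.

\paragraph{Joint samples}
Let $\mu_-$ be concentrated at a corner of the box. Let $\mu_+$ arise from it by moving the weight
$\tau/N$ to the origin. The affinity of the two joint laws is $\sqrt{1-\tau/N}\ge1-\tau/N$. We have
$P_+(\vec0)\ge cR^D\tau/N$, whereas $P_-(\vec0)\le CR^De^{-A/8}\le CR^DN^{-2}$. This proves
Eq.~\eqref{eq:goal} for the input J.

\paragraph{A perturbation hidden in a valley}
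For the input M, we place the origin between separated modes. In one dimension, let
\begin{equation}
  b=\sqrt{(\ln N)/D}\le R/2\,,\qquad
  q(x)=\tfrac12\big[\Nor(x-b)+\Nor(x+b)\big]=\Nor(x)\,e^{-b^2/2}\cosh bx\,.
\end{equation}
We seek a perturbation $\psi$ that is large at the origin but has a small value of $\int\psi^2/q$.
The weight $1/\cosh$ leads to the Meixner--Pollaczek polynomials $M_j$, defined by
\begin{equation}
  \label{eq:MP}
  \sum_{j\ge0}M_j(y)\,z^j=(1+z^2)^{-1/2}\,e^{y\arctan z}\,.
\end{equation}
The density $1/[2\cosh(\pi y/2)]$ has the moment-generating function $1/\cos s$. The product of two
generating functions therefore averages to $1/(1-zz')$, so the $M_j$ are orthonormal for this
density. Equation~\eqref{eq:MP} gives $|M_j(0)|\le1$, and
$M_{2j}(0)^2=\binom{2j}{j}^2\,16^{-j}\ge1/(4j)$ for $j\ge1$. With $n=\lfloor b\rfloor$, we define
\begin{equation}
  \label{eq:J}
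  Y(y)=\sum_{j\le n}M_j(0)M_j(y)\,,\qquad
  \Gamma\equiv Y(0)=\int\frac{Y(y)^2\,dy}{2\cosh(\pi y/2)}=\sum_{j\le n}M_j(0)^2\,.
\end{equation}
Then $c\ln\ln N\le\Gamma\le n+1$. This harmonic sum is the origin of the factor $\ln\ln N$ in the
lower bound. Our perturbation is
\begin{equation}
  \psi(x)=\Nor(x)\,W(x)\,Y(2bx/\pi)\,,\qquad W(x)=\Big[\frac{n\sinh(x/n)}{x}\Big]^n\,.
\end{equation}
Since $W(x)\le e^{x^2/(6n)}$, we have $\Nor W^2\le\Nor(0)$. Equation~\eqref{eq:J} then yields
\begin{equation}
  \label{eq:ratio}
  \int\frac{\psi^2}{q}\,dx\le I\equiv\frac{\pi\Gamma}{b}\,\Nor(0)\,e^{b^2/2}\,,\qquad
  \frac{\psi(0)^2}{q(0)}=I\,\frac{b\,\Gamma}{\pi}\,.
\end{equation}

\paragraph{The perturbation is a signed Gaussian mixture}
The function $n\sinh(x/n)/x$ is the Laplace transform of the uniform distribution on $[-1/n,1/n]$.
Likewise, $n\sinh(x/n)$ is the Laplace transform of a signed measure of total variation $n$ on the
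same interval. For $j\le n$, the product $x^jW(x)$ is thus the Laplace transform of a signed measure
on $[-1,1]$ with total variation at most $n^j$.

The right-hand side of Eq.~\eqref{eq:MP} is at most $2$ in modulus for complex $|y|\le1$ and
$|z|=1/2$. By Cauchy's estimate, the coefficients of $Y$ are at most $2^{n+2}$ in modulus. Using
$\Nor(x)e^{\nu x}=e^{\nu^2/2}\Nor(x-\nu)$, we conclude that $\psi$ is the convolution $\Nor*\sigma$
with a signed measure $\sigma$ on $[-1,1]$ of total variation
\begin{equation}
  \|\sigma\|\le e^{1/2}(n+1)\,2^{n+2}(bn)^n\le e^{Cb\ln b}=N^{o(1)}\,.
\end{equation}
Here and below, $o(1)$ refers to $N\to\infty$ at fixed $D$, uniformly in $A$ and $\delta$.

\paragraph{Marginal samples}
Let the subscript $D$ denote the product over all $D$ coordinates. Split
$\sigma_D=\sigma_+-\sigma_-$ into its positive and negative parts, and set
\begin{equation}
  q_\pm=q_D+\gamma\,\Nor_D*\sigma_\pm\,,\qquad \gamma^2=\frac{\tau}{NI^D}\,,\qquad
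  P_\pm(\vth)=\frac{R^Dq_\pm(R\vth)}{Z_\pm}\,,
\end{equation}
where $Z_\pm$ is the integral of $q_\pm$ over the box. Both posteriors belong to $\mathcal{P}(A)$.
By construction, $q_\pm\ge q_D$ and $q_+-q_-=\gamma\psi_D$.

Our choice of $b$ gives $q_D(\vec0)=\Nor(0)^DN^{-1/2}$ and $\gamma\|\sigma\|^D\le N^{-3/4+o(1)}$.
For $N\ge N_0$, we therefore have $q_\pm(\vec0)\le2q_D(\vec0)$ and $1/2\le Z_\pm\le2$.
Equation~\eqref{eq:ratio} and the Cauchy--Schwarz inequality imply
\begin{equation}
  \label{eq:close}
  \int\big(\sqrt{q_+}-\sqrt{q_-}\big)^2\le\frac{\gamma^2}4\int\frac{\psi_D^2}{q_D}\le\frac{\tau}{4N}\,,
  \qquad|Z_+-Z_-|\le\gamma\int|\psi_D|\le\sqrt{\frac\tau N}\,.
\end{equation}
Any two non-zero vectors in a normed space satisfy
\begin{equation}
  \label{eq:unit}
  \big\|\,u/\|u\|-u'/\|u'\|\,\big\|\le2\,\|u-u'\|/\|u\|\,.
\end{equation}
Hence $\int(\sqrt{P_+}-\sqrt{P_-})^2\le2\tau/N$, and the affinity is at least $1-\tau/N$. At the
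origin, Eq.~\eqref{eq:ratio} gives
\begin{equation}
  \big|q_+(\vec0)^{1/2}-q_-(\vec0)^{1/2}\big|^2\ge\frac{\gamma^2\psi_D(\vec0)^2}{8\,q_D(\vec0)}
  =\frac{\tau}{8N}\Big(\frac{b\,\Gamma}{\pi}\Big)^D\,.
\end{equation}
By Eq.~\eqref{eq:close}, the mismatch of the two normalisations alters the difference of the square
roots by at most $CN^{-1/4}\sqrt{\tau/N}$, which is negligible in comparison. Restoring the
Jacobian $R^D$ and using $R\,b\,\Gamma\ge cB_{\rm M}$, we obtain Eq.~\eqref{eq:goal}. This completes
the proof of Theorem~\ref{thm}. $\square$

\subsection{Transfer, sampling, and the test statistic}
\label{sec:use}

We now work on the event, of probability at least $1-N^{-2}$, that Eq.~\eqref{eq:upper} holds on all
of $T$. Everything below follows from this one event, so the BSM model may be chosen after the
likelihood has been published. We write $\hat P$ for either model.

\paragraph{Transfer to a BSM model}
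Consider any measurable matching $\vph\mapsto\vth(\vph)\in T$. Let the finite measure $\varpi$ be
the BSM prior multiplied by all other likelihoods in the fit. The true evidence
$\mathcal{Z}^*=\int P^*(\vth(\vph))\,d\varpi$ and its modelled value $\hat{\mathcal{Z}}$ are squared
norms in $L^2(\varpi)$. The triangle inequality gives
\begin{equation}
  \label{eq:transfer}
  \Big|\sqrt{\hat{\mathcal{Z}}/\mathcal{Z}^*}-1\Big|\le\bar\eta\,,\qquad
  \bar\eta^2=\frac1{\mathcal{Z}^*}\int\epsilon(\vth(\vph))^2\,d\varpi\,.
\end{equation}
If $\bar\eta<1$, then by Eq.~\eqref{eq:unit} the square roots of the two normalised BSM posteriors
differ by at most $2\bar\eta$ in $L^2(\varpi)$. This also bounds their total variation distance. The
dimension of the BSM parameter space plays no role.

\paragraph{Generation of samples}
Define
\begin{equation}
  \label{eq:Delta}
  \Delta^2\equiv4\int_T\epsilon^2\,d\vth\le C\,B_X^D\,\frac{\ln N}N\,,
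\end{equation}
and assume $\Delta<2$. The normalised model $P_T=\hat P/\int_T\hat P$ then exists, and
Eq.~\eqref{eq:unit} gives $\int(\sqrt{P_T}-\sqrt{P^*})^2\le\Delta^2$. Samples of $P_T$ are obtained
by inverting its successive conditional distribution functions~\cite{Rosenblatt}. For any classifier
that separates them from true samples, the true and false positive rates differ by at most the total
variation distance, and hence by at most $\Delta$. The area under the receiver-operator curve, which
is the diagnostic of Ref.~\cite{Beck}, is therefore at most $1/2+\Delta$ for \emph{every}
classifier.

\paragraph{Absence of filaments}
The flow of Ref.~\cite{Beck} joins two modes by a spurious filament. In our models, a point with
$\hat P\ge z^2$ has $\sqrt{P^*}\ge z-\epsilon$. Two modes that are separated by a valley with
$\sqrt{P^*}+\epsilon<z$ are thus never joined within the region $\{\hat P\ge z^2\}$.

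\paragraph{The test statistic}
Following Refs.~\cite{Hyndman,Lei,English}, we order the points by their modelled density:
\begin{equation}
  \label{eq:t}
  \hat p(\vth)=P_T\big\{\vth':\hat P(\vth')\le\hat P(\vth)\big\}\,,\qquad
  t(\vth)=F_D^{-1}\big(1-\hat p(\vth)\big)\,.
\end{equation}
The statistic $t$ is a monotonic function of $\hat P$ and can be tabulated once. Both models are
positive parts of real-analytic functions. Unless the model is constant, its level sets therefore
have zero probability, and $t$ follows the $\chi^2$ distribution with $D$ degrees of freedom exactly
under $P_T$. A constant model can be ordered by $\vartheta_1$ instead.

The triangle inequality in $L^2(E)$ gives $|P^*(E)^{1/2}-P_T(E)^{1/2}|\le\Delta$ for every
measurable set $E$. Under the true posterior, we thus have
\begin{equation}
  \label{eq:calibration}
  \Big|\sqrt{P^*\{t>t_0\}}-\sqrt{1-F_D(t_0)}\Big|\le\Delta\qquad\text{for all }t_0\,.
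\end{equation}
All tail probabilities much larger than $\Delta^2$ have a small relative error.

The individual $p$ values are controlled as well. Let $F^*(z)=P^*\{\sqrt{P^*}\le z\}$ and
$\epsilon_{\max}=\sup_T\epsilon$. At a given point, put $z=P^*(\vth)^{1/2}$, so that $p^*=F^*(z)$.
The set in Eq.~\eqref{eq:t} lies between the sets $\{\sqrt{P^*}\le z\mp2\epsilon_{\max}\}$, and hence
\begin{equation}
  \label{eq:pvalue}
  \sqrt{F^*(z-2\epsilon_{\max})}-\Delta\le\sqrt{\hat p(\vth)}
  \le\sqrt{F^*(z+2\epsilon_{\max})}+\Delta\,.
\end{equation}
Now fix a non-constant posterior in some class $\mathcal{P}(A_0)$, and let $N\to\infty$ with
$A=\max\{A_0,\Lambda\}$. Both $\epsilon_{\max}$ and $\Delta$ vanish as $N^{-1/2}$ up to logarithms.
The distribution function $F^*$ is continuous because $P^*$ is analytic. We conclude that
$\sup_T|\hat p-p^*|\to0$ in probability. By Eq.~\eqref{eq:nogo}, no sequence of flow $p$ values
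$p_f$ converges uniformly to $p^*$ if the posterior has separated modes.

\section{Physics Case: Semileptonic $B$ decays}
\label{sec:physics}

We finally check that the example of Refs.~\cite{Beck,Araz} is of the form assumed here. The
underlying analysis~\cite{Leljak} fits 29 binned branching ratios of
$\bar B\to\{\pi,\rho,\omega\}\ell^-\bar\nu$ decays. It uses massless leptons and five real Wilson
coefficients with a flat prior on a box.

\paragraph{The five-dimensional posterior}
Branching ratios are quadratic in the Wilson coefficients. With Gaussian measurements, $V$ is
therefore a quartic polynomial in $\vth$. If the form-factor parameters are confined to a bounded
region, then $\Delta\chi^2_{\max}=2\sup_{\vth\in T,\nu}V$ is finite. For real $\vec y$, the function
$z\mapsto V(\val+z\vec y)$ has exponential type at most $4\max_j|y_j|$ and is bounded by
$\Delta\chi^2_{\max}/2$ on the real axis. The Phragm\'en--Lindel\"of bound at $z=i$ gives
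Eq.~\eqref{eq:class} with
\begin{equation}
  \rho=1/4\,,\qquad A=e\,\Delta\chi^2_{\max}/2\,.
\end{equation}
The number of nuisance parameters enters our bounds only through this quantity.

\paragraph{The two-dimensional posterior}
Reference~\cite{Beck} also studies the marginal posterior of $\mathcal{C}_{V,L}$ and
$\mathcal{C}_{S,L}$. Counting the other three coefficients as nuisance parameters puts it into the
form of Eq.~\eqref{eq:mixture}, with the same $A$ and $\rho$. Going from two to five dimensions
changes the constants and the powers of $A$ and of the logarithms, but not the power of $N$.

\paragraph{Form of the joint model}
Define $u_{1,2}=\mathcal{C}_{V,L}\pm\mathcal{C}_{V,R}$,
$u_{3,4}=\mathcal{C}_{S,L}\pm\mathcal{C}_{S,R}$ and $u_5=\mathcal{C}_T$. For massless leptons, the
vector, scalar and tensor terms do not interfere in the $q^2$ spectra~\cite{Sakaki}. The rate for a
pseudoscalar meson is then linear in $u_1^2$, $u_3^2$ and $u_5^2$. The rate for a vector meson is
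linear in $u_1^2$, $u_2^2$, $u_4^2$ and $u_5^2$. Each term of Eq.~\eqref{eq:PJ} is thus the
exponential of a quadratic polynomial in the five squares $u_j^2$. It is specified by at most 21
numbers, and it carries the sign degeneracies of the likelihood exactly. Once these numbers are
stored, no form factor has to be evaluated again.

\paragraph{Size of the error}
Equation~\eqref{eq:pointJ} contains no unspecified constant. Take $N=144\,000$, the sample size of
Ref.~\cite{Beck}, and $\tau=\ln40$. For independent samples, the error of $\hat P_{\rm J}^{1/2}$ at a
given point is then below $0.0051\,\bar p^{1/2}$ with a probability of at least $95\%$. By
Eq.~\eqref{eq:relative}, this means a relative error below $11\%$ at any given point with
$P^*\ge\bar p/100$. We have not evaluated $\bar p$ or $\Delta\chi^2_{\max}$ for the published
analysis.

\section{Summary}

We have constructed likelihood functions from posterior samples that are generative, testable, and
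equipped with an error bound at every point of the parameter space, including its boundary. The
bound carries over to the evidence and the posterior of every BSM model at once. The associated
$\chi^2$ statistic has a controlled calibration error, and its $p$ values converge uniformly to the
likelihood-ordered ones. The statistic of a normalising flow cannot achieve this for separated
modes.

At a point in the bulk of the prior range and for a failure probability $\delta$, the optimal
worst-case squared error of the square root of the density is of order
\begin{equation}
  (A\ln N)^{D/2}\,(\ln\ln N)^D\,\frac{\ln(1/\delta)}N
  \qquad\text{and}\qquad
  A^{D/2}\,\frac{\ln(1/\delta)}N
\end{equation}
without and with the nuisance columns, respectively. The first lower bound is realised in a valley
between modes. These results favour publishing the conditional $\chi^2$ function of each sample
together with its Wilson coefficients.

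Our analysis has three limitations. We assume independent samples, which Markov chains and nested
sampling provide only approximately. We have not tracked $C$, $c$ and $N_0$, so the gap between the
two rates is a statement about large $N$ and not a prediction for a particular data set. Finally,
$A$ is a worst-case quantity, and the global bound in Eq.~\eqref{eq:Delta} is informative only for
$N\gg B_X^D\ln N$. A numerical comparison with trained flows is left for future work.

\end{document}
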